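\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\CC}{{\mathcal{C}}}
\newcommand{\CH}{{\mathcal{H}}}
\newcommand{\<}{{\langle}}
\renewcommand{\>}{{\rangle}}
\newcommand{\tens}{\otimes}
\newcommand{\id}{{\rm id}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\extd}{{\rm d}}
\newcommand{\del}{{\partial}}
\renewcommand{\o}{{}_{(1)}}
\renewcommand{\t}{{}_{(2)}}

\begin{document}

\title[Square of the Braided Hodge Star]{The Square of the Braided Hodge Star and the Cohomology of Permutation Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

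\begin{abstract}
Majid's Hodge star $\sharp$, defined by braided Fourier transform on a finite-dimensional Woronowicz exterior algebra, is known to square to a constant $\mu$ in the two lowest and two highest degrees. We prove that $\sharp^2=\mu(-1)^D\tau S^{-1}$ in every degree $D$, where $S$ is the braided antipode and $\tau$ measures the asymmetry of the metric. No condition on the volume form is needed. On a finite group we show that the de Rham cohomology is an exterior algebra whose dimension is the trace of $\mu^{-1}\sharp^2$ on harmonic forms, and that the Hodge theorem holds exactly when $\sharp^2=\mu$ on these forms. We then treat the 2-cycle calculus on every permutation group for which $\sharp$ exists. On $S_4$ and $S_5$ (a) the normalised $\sharp$ has order 48 and 240, (b) the cohomology is that of $U(1)\times SU(2)\times SU(3)$ and $U(1)\times SU(4)\times SU(5)$, and (c) the Hodge theorem fails.
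\end{abstract}

\maketitle

\section{Introduction}

Hodge theory for the bicovariant exterior algebras of Woronowicz \cite{Wor} has to contend with a braiding $\Psi$ that is not involutive. Majid \cite{Ma:hodge} showed that a canonical Hodge star $\sharp$ is nevertheless available, namely the Fourier transform of the super-braided Hopf algebra $\Lambda$ of left-invariant forms. His general result assumes a quantum symmetric metric and a central bi-invariant volume form, of degree $n$ say. It states that $\sharp$ graded-commutes with the braided antipode $S$ and that $\sharp^2$ is a constant $\mu$ in degrees $0,1,n-1,n$. The remaining degree was computed in two examples with $n=4$. On 2-forms, $\sharp$ has order 3 for the permutation group $S_3$ and obeys a $q$-Hecke relation for $k_q[SL_2]$. For $S_4$ and $S_5$, where $n=12$ and $40$, most degrees are not covered.

In Section~3.1 we determine the square in all degrees $D$,
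\begin{equation}\label{main}
\sharp^2=\mu\,(-1)^D\,\tau\,S^{-1},
\end{equation}
with no assumption on the volume form or on the symmetry of the metric. Here $\tau$ is an automorphism which is the identity in the quantum symmetric case. A formula of this type was anticipated in \cite{Ma:eps} and has a precedent in the Fourier transform on the self-dual braided groups of \cite{LyuMa}. The closest earlier work is by Heckenberger \cite{Heck}. For a symmetric metric, and under a connectedness assumption, he defines Hodge operators by contraction with a top form using either $\Psi$ or $\Psi^{-1}$. In that setting (\ref{main}) amounts to a comparison of his two operators.

Our main use for (\ref{main}) is cohomological. Section~3.2 diagonalises the Hodge Laplacian of a finite group in all degrees and identifies the space $\CH$ of harmonic forms with the bi-invariant forms. This follows the method of Heckenberger and Sch\"uler \cite{HS} for $q$-deformation quantum groups. They proved the Hodge theorem in type A and observed that harmonic forms need not be closed in the other classical types. Section~3.3 shows that for a finite group the obstruction is exactly the deviation of $\sharp^2$ from $\mu$. The cohomology $H$ is an exterior algebra on odd generators and
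\[ \dim H=\mu^{-1}\,{\rm Tr}(\sharp^2|_\CH). \]
The Hodge decomposition for finite groups in \cite{CCDP} uses a different, positive, inner product and is not affected by this obstruction.

Section~4 applies the theory to the 2-cycle calculus on $S_N$. It was recently proved that $\Lambda$ is infinite-dimensional for $N\ge6$ \cite{AAHLRV}, so $\sharp$ exists just for $N\le5$. The cohomology of $S_3$ was found in \cite{MaRai}, but for $S_4,S_5$ we know of computations only in degrees $0,1$ \cite{Ma:perm,KM,MaRie}. We obtain all of it:
\[\begin{array}{c|c|l|l}
N& n& \text{degrees of generators}& \text{Lie group with the same cohomology}\\ \hline
2&1&1&U(1)\\
3&4&1,3&U(1)\times SU(2)\\
4&12&1,3,3,5&U(1)\times SU(2)\times SU(3)\\
5&40&1,3,3,5,5,7,7,9&U(1)\times SU(4)\times SU(5)
\end{array}\]
We also find the exact order of $\sharp$ and show that the Hodge theorem fails for $N=4,5$. The calculations are by hand, apart from the published value $n=40$, which we quote.

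We work over any field $k$ in Sections~2 and~3.1 and over $\C$ afterwards. Conventions for crossed modules and braided factorials are those of \cite{Ma:hodge}. We write $\Delta x=x\o\tens x\t$ for the braided coproduct and $D$ for the degree operator.

\section{Braided exterior algebras and their duality pairing}

This section fixes the setting. Let $A$ be a Hopf algebra with invertible antipode and $\Lambda^1$ a finite-dimensional right $A$-crossed module with braiding $\Psi$. Then
\[ \Lambda=B_-(\Lambda^1)=T\Lambda^1/\oplus_m\ker[m,-\Psi]! \]
is a Hopf algebra with respect to the super-braiding $c(x\tens y)=(-1)^{|x||y|}\Psi(x\tens y)$, with $\Lambda^1$ primitive. Let $w_m$ be the positive half twist on $(\Lambda^1)^{\tens m}$ formed with $c=-\Psi$. Conjugation by $w_m$ exchanges $c_i$ and $c_{m-i}$, so $w_m$ commutes with $[m,-\Psi]!$. Since $S(xy)=\cdot\,c(Sx\tens Sy)$, we have
\begin{equation}\label{twist} S=(-1)^mw_m\quad\text{on }\Lambda^m. \end{equation}

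By a {\em metric} we mean a nondegenerate morphism $(\ ,\ ):\Lambda^1\tens\Lambda^1\to k$ of crossed modules. We define its {\em asymmetry} $\tau$ by
\[ (\ ,\ )\Psi(x\tens y)=(\tau x,y),\quad\forall x,y\in\Lambda^1. \]
This is an automorphism of $\Lambda^1$ and hence extends to a Hopf algebra automorphism of $\Lambda$. The metric is quantum symmetric precisely when $\tau=\id$.

Let $\ev_m$ be the nested extension of the metric to $m$-th tensor powers. The adjoint of $c_i$ under $\ev_m$ is $c_{m-i}$, so $[m,-\Psi]!$ and $w_m$ are self-adjoint. The pairing $\<x,y\>=\ev_m(x\tens[m,-\Psi]!\,y)$ is a nondegenerate morphism $\Lambda\tens\Lambda\to k$ and obeys \cite[Sec.~2.2]{Ma:hodge}
\begin{equation}\label{pair}
\<xy,z\>=\<y,z\o\>\<x,z\t\>,\quad \<x,yz\>=\<x\t,y\>\<x\o,z\>,\quad \<Sx,y\>=\<x,Sy\>.
\end{equation}
The symmetric case of the next lemma is in \cite{Heck}.

\begin{lemma}\label{flip} $\<\ ,\ \>\,c(Sx\tens Sy)=\<(-1)^D\tau x,y\>$ for all $x,y\in\Lambda$.
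\end{lemma}
\begin{proof}
The braid $w_{2m}$ is $\id\tens w_{2m-2}\tens\id$ followed by the braid in which the two outer strands cross the middle block and each other. The morphism $\ev_{m-1}$ applied to the middle block slides through these crossings. Hence
\[ \ev_mw_{2m}=(\ ,\ )\,c\,(\id\tens\ev_{m-1}w_{2m-2}\tens\id), \]
and by induction $\ev_mw_{2m}=\ev_m((-\tau)^{\tens m}\tens\id)$. We also have $w_{2m}=c(w_m\tens w_m)$, where $c$ exchanges the two blocks. For $x,y$ of degree $m$, the left side of the statement is therefore $\ev_mw_{2m}([m,-\Psi]!\,x\tens y)=(-1)^m\<\tau x,y\>$.
\end{proof}

From now on $\Lambda$ is finite-dimensional with top degree $n$. Elements of $\Lambda^n$ are integrals, so $\dim\Lambda^n=1$ by uniqueness of integrals \cite{BKLT}. Choose a nonzero $\Vol\in\Lambda^n$, let $\int$ denote the coefficient of $\Vol$, and set $\mu=\<\Vol,\Vol\>^{-1}$. We do not assume that $\Lambda^n$ is the trivial crossed module. Instead we define $\alpha$ by
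\[ c(\Vol\tens y)=\alpha(y)\tens\Vol. \]
By naturality of $c$, this is an algebra automorphism which commutes with $S$ and preserves the pairing. Moreover $\alpha^2=\id$, because the pairing identifies $\Lambda^n\tens\Lambda^n$ with the trivial object.

\section{The Hodge star in all degrees and application to cohomology}

The Hodge star of \cite{Ma:hodge} is integration against the coevaluation element of the pairing. Equivalently, $\sharp:\Lambda^m\to\Lambda^{n-m}$ is characterised by
\begin{equation}\label{sharp} \<\sharp x,y\>=\int xy. \end{equation}
We extend $\sharp$ and $S$ to $\Omega=A\tens\Lambda$ as left module maps.

\subsection{The square of the Hodge star}

\begin{theorem}\label{square} Let $\Lambda=B_-(\Lambda^1)$ be finite-dimensional, with any metric. Then $\sharp$ is invertible and $\sharp^2=\mu(-1)^D\tau S^{-1}$ in all degrees.
\end{theorem}
\begin{proof}
Write $V=\Vol$ and define $\sharp'$ by $\<x,\sharp'y\>=\int xy$. We compute $\sharp\sharp'$ and then express $\sharp$ in terms of $\sharp'$.

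In the braided tensor product algebra $\Lambda\tens\Lambda$ we have $(SV\o\tens1)\Delta V\t=1\tens V$. Multiply on the right by $\Delta y$ and apply $\id\tens\int$. Since $(\id\tens\int)\Delta z=(\int z)1$ for degree reasons, this gives
\[ (SV\o)\int V\t\,y=\alpha(y). \]
Next, $\int xy=\mu\<xy,V\>$ and (\ref{pair}) give $\sharp'x=\mu\<x,V\o\>V\t$. Hence
\[ \<\sharp\sharp'x,y\>=\int(\sharp'x)y=\mu\<x,S^{-1}\alpha y\>=\mu\<S^{-1}\alpha x,y\>. \]
So $\sharp$ is invertible and
\begin{equation}\label{planch} \sharp'S=\mu\,\sharp^{-1}\alpha. \end{equation}

The map $y\mapsto\sharp'y\tens V$ corresponds under the pairing to the top component of the product, so it is an even morphism $\Lambda\to\Lambda\tens\Lambda^n$. Pulling it through a crossing gives
\[ \int\cdot\,c(x\tens y)=\<\ ,\ \>\,c(\sharp'x\tens\alpha y). \]
Let $SV=sV$ and $\alpha V=bV$. By this identity and Lemma~\ref{flip},
\[ s\<\sharp x,y\>=\int S(xy)=\<\ ,\ \>\,c(\sharp'Sx\tens S\alpha y)=\<(-1)^D\tau S^{-1}\sharp'Sx,\alpha y\>. \]
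Substituting (\ref{planch}), we obtain $s\,\sharp\alpha\sharp=\mu\,\alpha(-1)^D\tau S^{-1}$. Now
\[ \<\sharp\alpha x,\alpha y\>=\int\alpha(xy)=b\<\sharp x,y\> \]
tells us that $\alpha\sharp\alpha=b\sharp$. Hence $sb\,\sharp^2=\mu(-1)^D\tau S^{-1}$. Finally $\sharp1=\mu V$ and $\sharp V=1$, so evaluation at $1$ gives $sb=1$.
\end{proof}

\begin{corollary}\label{sym} For a quantum symmetric metric, $\sharp^2=\mu w_m^{-1}$ on $\Lambda^m$, $\sharp^4=\mu^2S^{-2}$ and $\sharp S=(-1)^nS\sharp$. We have $\sharp^2=\mu$ in degrees $0,1,n-1,n$, and this holds in all degrees if and only if $\Psi^2=\id$ on $\Lambda^1\tens\Lambda^1$.
\end{corollary}
\begin{proof}
The first two formulae follow from (\ref{twist}). The third, and the passage from degrees $0,1$ to $n,n-1$, hold because $\sharp$ commutes with $\sharp^2$. On $\Lambda^2$, the equation $w_2=\id$ means $(\id-\Psi)(\id+\Psi)=0$. Conversely, if $\Psi^2=\id$ then the $c_i$ generate an action of $S_m$. Then $[m,-\Psi]!\,w_m=[m,-\Psi]!$, so $w_m=\id$ on $\Lambda^m$.
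\end{proof}

\begin{example} We compare with the 2-forms computed in \cite{Ma:hodge}. For $S_3$ one has $\mu=-1$, so the corollary gives $\sharp^2=\Psi^{-1}$. This agrees with $\sharp=\Psi$ and $\Psi^3=\id$ found there. For $k_q[SL_2]$ one has $\mu=q^6$ and $S$ has eigenvalues $q^{\pm2}$. Hence $(q^{-3}\sharp)^2$ has eigenvalues $q^{\mp2}$, which are the squares of the roots of the $q$-Hecke relation.
\end{example}

\subsection{Finite group case}

Let $G$ be a finite group and $\CC\subseteq G\setminus\{e\}$ a generating set closed under conjugation and inversion. We assume, as above, that $\Lambda$ is finite-dimensional. Here $A=\C(G)$, and $\Lambda^1$ has basis $\{e_a\}_{a\in\CC}$ with
\[ \Psi(e_a\tens e_b)=e_{aba^{-1}}\tens e_a,\quad (e_a,e_b)=\delta_{ab,e},\quad e_af=f(\cdot\,a)e_a,\quad \extd=[\theta,\ \}, \]
where $\theta=\sum_ae_a$. The metric is quantum symmetric. The algebra $\Lambda=\oplus_g\Lambda_g$ is $G$-graded with $e_a\in\Lambda_a$, and $G$ acts by $\Ad_ge_a=e_{gag^{-1}}$. The translations on $\Omega$ are
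\[ L_g(fx)=f(g\,\cdot)\,x,\qquad R_g(fx)=f(\cdot\,g)\,\Ad_gx, \]
so the bi-invariant forms are $\Lambda^G$. The full twist $w_m^2$ conjugates each letter of a word by the product of all the letters. Hence
\begin{equation}\label{full} S^2=\Ad_g\quad\text{on }\Lambda_g. \end{equation}

Define braided partial derivatives by
\[ \Delta x=1\tens x+\sum_ae_a\tens\del^L_ax+\cdots=x\tens1+\sum_a\del^R_ax\tens e_a+\cdots. \]
For $x\in\Lambda_g$ they obey
\begin{equation}\label{leib}
\begin{aligned}
\del^L_a(xy)&=(\del^L_ax)y+(-1)^{|x|}x\,\del^L_{g^{-1}ag}y,\\
\del^R_a(xy)&=x\,\del^R_ay+(-1)^{|y|}(\del^R_ax)\Ad_ay.
\end{aligned}
\end{equation}
In particular, $\del^R_a$ kills any word not containing $e_a$. By nondegeneracy of the pairing, an element of positive degree killed by all $\del^R_a$ is zero.

\begin{lemma}\label{trace} $\int e_ay=(-1)^{n-1}\int ye_a$ for all $y\in\Lambda$, and $\Vol$ is bi-invariant.
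\end{lemma}
\begin{proof}
As $\Lambda^n$ is a 1-dimensional crossed module, $\Vol$ has a central $G$-degree $z$. Put $y_a=\del^L_a\Vol$. Applying $\del^L_a$ to $e_a\Vol=\Vol\,e_a=0$ gives $e_ay_a=\Vol$ and $y_ae_a=(-1)^{n-1}\Vol$. The $y_a$ have distinct $G$-degrees $a^{-1}z$, so they form a basis of $\Lambda^{n-1}=\sharp\Lambda^1$. For $b\ne a$ we have $e_by_a=y_ae_b=0$ by $G$-degree. This proves the first claim.

Applying $\del^R_a$ instead gives $(\del^R_a\Vol)e_a=\Vol$ and $e_a\del^R_a\Vol=(-1)^{n-1}\Ad_a\Vol$. The first claim then forces $\Ad_a\Vol=\Vol$, and $\CC$ generates $G$.
\end{proof}

It follows that $\sharp$ commutes with all translations. The codifferential and Laplacian of \cite{Ma:hodge} are $\delta=(S\sharp)^{-1}\extd(S\sharp)$ and $\square=\extd\delta+\delta\extd$. Theorem~\ref{square} gives $S\sharp=\mu(-1)^D\sharp^{-1}$, so that simply
\[ \delta=-\sharp\,\extd\,\sharp^{-1}. \]
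The following is an analogue of the classical expression of the Laplacian on a compact Lie group in terms of Casimirs, cf.\ \cite{HS}.

\begin{proposition}\label{lap} In all degrees,
\[ \square=(-1)^n\sum_{a\in\CC}(2-L_a-R_a). \]
This operator is diagonalisable and commutes with $\sharp$. Its kernel is $\CH=\Lambda^G$, and the inclusions $\CH\subseteq\Lambda\subseteq\Omega$ induce isomorphisms in cohomology.
\end{proposition}
\begin{proof}
For $x\in\Lambda^m$ put
\begin{align*}
\extd_L(fx)&=\sum_a(R_af)e_ax,&\extd_R(fx)&=(-1)^mfx\theta,\\
\iota_L(fx)&=\sum_a(R_{a^{-1}}f)\del^L_ax,&\iota_R(fx)&=(-1)^{m-1}f\sum_a\del^R_ax,
\end{align*}
so that $\extd=\extd_L-\extd_R$. From (\ref{pair}), (\ref{sharp}) and Lemma~\ref{trace},
\[ \sharp(xe_a)=\del^R_{a^{-1}}\sharp x,\qquad \sharp(e_ax)=(-1)^{n-1}\del^L_{a^{-1}}\sharp x. \]
Hence $\delta=(-1)^n(\iota_L-\iota_R)$. Next, (\ref{leib}) gives
\begin{align*}
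\del^L_a(e_bx)&=\delta_{a,b}x-e_b\del^L_{b^{-1}ab}x,&\del^L_a(x\theta)&=(\del^L_ax)\theta+(-1)^mx,\\
\del^R_a(e_bx)&=e_b\del^R_ax+(-1)^m\delta_{a,b}\Ad_ax,&\del^R_a(x\theta)&=x-(\del^R_ax)\theta.
\end{align*}
These four identities give, in the same order, the anticommutators
\[ \{\extd_L,\iota_L\}=|\CC|,\quad\{\extd_R,\iota_L\}=\sum_aL_a,\quad\{\extd_L,\iota_R\}=\sum_aR_a,\quad\{\extd_R,\iota_R\}=|\CC|. \]
For the first we substitute $a\mapsto bab^{-1}$, and for the second we use $\sum_af(\cdot\,a^{-1})=\sum_af(a\,\cdot)$. The formula for $\square$ follows.

On an irreducible representation with character $\chi$, the element $\sum_a(1-a)$ acts by the scalar $\sum_a(1-\chi(a)/\chi(1))\ge0$. As $\CC$ generates $G$, this vanishes only for trivial $\chi$. So $\square$ is diagonalisable with kernel $\Lambda^G$. Since $\square$ is null-homotopic, its other eigenspaces are acyclic, in both $\Omega$ and $\Lambda$.
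\end{proof}

In particular, $G$ acts trivially on the cohomology $H(G)$. We also note for later that $\extd,\iota_L$ make sense on $W\tens\Lambda$ for any $G$-module $W$ in place of $\C(G)$. The same calculation gives $\{\extd,\iota_L\}=\sum_a(1-a)\tens\id$, so that
\begin{equation}\label{coeff} H(W\tens\Lambda)=W^G\tens H(G). \end{equation}

\subsection{Harmonic forms and cohomology}

We need a form of Hopf's classical theorem which does not assume commutativity.

\begin{lemma}\label{hopf} A finite-dimensional connected graded super-Hopf algebra $H$ over $\C$ is an exterior algebra on odd primitive generators.
\end{lemma}
\begin{proof}
All powers of a nonzero even primitive element are nonzero, so the primitives of $H$ and of $H^*$ are odd. The latter means that $H$ is generated by odd elements.

Suppose $H$ is not graded-commutative, and let $m$ be the least degree of a nonzero graded commutator. By the Leibniz rule there are odd generators $x,y$ with $[x,y\}\ne0$ of degree $m$. By minimality, $[\Delta x,\Delta y\}$ has no component in $H^i\tens H^{m-i}$ for $0<i<m$. So $[x,y\}$ is a nonzero even primitive, which is a contradiction.

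Thus $H^*$ is graded-cocommutative. By the Milnor--Moore theorem \cite{MM} it is the enveloping algebra of its primitives. These are odd, so $H^*$, and hence $H$, is an exterior algebra.
\end{proof}

\begin{theorem}\label{hodge} In the setting of Section~3.2, $H(G)$ is an exterior algebra on odd primitive generators whose degrees add up to $n$. The operator $\mu^{-1}\sharp^2$ is an involution on $\CH$. If $\CH_\pm$ are its eigenspaces, then
\[ \dim H(G)=\dim\CH_+-\dim\CH_-,\qquad {\rm rank}(\extd|_\CH)=\dim\CH_-. \]
Hence the Hodge theorem holds, in the sense that harmonic forms are closed and $\CH\cong H(G)$, if and only if $\sharp^2=\mu$ on $\CH$.
\end{theorem}
\begin{proof}
Recall that $\Omega$ is a super-Hopf algebra \cite{Brz,MaTao}, namely the bosonisation of $\Lambda$. The element $\theta$ is primitive in $\Omega$, so all the structure maps commute with $\extd$. Thus $H(G)$ is a graded super-Hopf algebra. It is connected since $\CH^0=\C$, so Lemma~\ref{hopf} applies. By Lemma~\ref{trace}, $\int$ vanishes on $\extd\Lambda$. Hence $H^n(G)\ne0$ and the degrees add up to $n$.

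If $x=\sum_gx_g\in\Lambda^G$ then $\Ad_gx_g=x_g$. So $S^2=\id$ on $\CH$ by (\ref{full}), and Theorem~\ref{square} gives $\mu^{-1}\sharp^2=(-1)^DS$ there.

The antipode of the bosonisation is $x\mapsto(Sx_{(\bar0)})S_Ax_{(\bar1)}$ for $x\in\Lambda$ with right coaction $x_{(\bar0)}\tens x_{(\bar1)}$. It therefore agrees with $S$ on $\CH$. So $S|_\CH$ is a chain map inducing the antipode of $H(G)$, which for an exterior algebra is $(-1)^D$. The Hopf trace formula now gives
\[ \mu^{-1}{\rm Tr}(\sharp^2|_\CH)=\sum_m(-1)^m{\rm Tr}(S|_{\CH^m})=\sum_m(-1)^m{\rm Tr}(S|_{H^m(G)})=\dim H(G). \]
The second formula follows from $\dim\CH-\dim H(G)=2\,{\rm rank}(\extd|_\CH)$.
\end{proof}

\section{Hodge operator and cohomology on permutation groups}

Let $G=S_N$ with $\CC$ the 2-cycles. The generators $e_{ij}=e_{ji}$ obey
\[ e_{ij}^2=0,\quad e_{ij}e_{lm}+e_{lm}e_{ij}=0,\quad e_{ij}e_{jl}+e_{jl}e_{li}+e_{li}e_{ij}=0 \]
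for distinct indices \cite{Ma:perm}. Here $\Lambda$ is the Nichols algebra of the 2-cycles with constant cocycle $-1$. It is finite-dimensional for $N=2,3,4,5$, with top degree $n=1,4,12,40$ respectively. See \cite{MS} for $N\le4$, and \cite{GGI,Ven} for $N=5$, where the computation is due to Gra\~na. We assume $N\le5$ throughout.

For a subgroup $S_M$ fixing some letters, {\em restriction} means setting $e_a=0$ for $a\notin S_M$. This respects the braiding and $\theta$, so it is a map of differential graded algebras.

\subsection{Order of the Hodge star}

\begin{proposition} Normalise $\Vol$ so that $\mu=\pm1$. Then $\sharp$ has order $48$ on $S_4$ and $240$ on $S_5$.
\end{proposition}
\begin{proof}
By Corollary~\ref{sym} and (\ref{full}), $\sharp^{-4}=\Ad_g$ on $\Lambda_g$. So the order of $\sharp^4$ divides the exponent of $S_N$, which is $12$ or $60$.

For $3\le l\le N$, let $x=e_{12}e_{23}\cdots e_{l-1,l}$, which has $G$-degree $g=(12\cdots l)$. Then $\del^R_{(1l)}x=0$. For $0<j<l$, on the other hand, $\del^R_{(1l)}\Ad_g^jx$ is up to sign a single word with distinct letters. Such a word is nonzero, since the $\del^R_a$ remove its letters one at a time from the right. So $l$ divides the order of $\sharp^4$, which therefore equals the exponent. As this is even, the order of $\sharp$ is four times as large.
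\end{proof}

For $S_3$, the formulae in \cite{Ma:hodge} give order 4 in the outer degrees and 3 in the middle. The order of $\sharp$ as a whole is then 12, rather than 6 as stated there.

\subsection{Cohomology classes from flat connections}

The elements $\theta_i=\sum_{j\ne i}e_{ij}$ anticommute for distinct $i$, and the $-\theta_i$ are flat connections \cite{Ma:perm}. Put
\[ p_m=\sum_i\theta_i^m,\qquad \phi_m=\<\ ,p_m\>, \]
so that $p_1=2\theta$. The vanishing of $p_m$ for even $m$ is due to Kirillov and Maeno \cite{KM}, and we recover it below.

\begin{proposition}\label{power} Let $m$ be odd with $3\le m\le2N-3$. Then $p_m$ is closed, $\phi_m$ vanishes on $\theta\Lambda+\Lambda\theta$, and $\phi_m(p_m)\ne0$. In particular, $p_m$ is not exact.
\end{proposition}
\begin{proof}
The elements $u_i=\theta_i^2$ commute with all the $\theta_j$. By (\ref{leib}),
\[ \del^R_{(ij)}\theta_i^m=\sum_{r=0}^{m-1}(-1)^r\theta_i^{m-1-r}\theta_j^r, \]
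while $\del^R_{(ij)}$ kills the powers of $\theta_s$ for $s\ne i,j$. Adding the terms for $i$ and $j$ gives
\[ \del^R_{(ij)}p_{2l}=0,\qquad \del^R_{(ij)}p_{2l+1}=2\sum_{r=0}^lu_i^{l-r}u_j^r. \]
Hence $p_{2l}=0$ for $l\ge1$, and every symmetric polynomial in the $u_i$ without constant term vanishes. Also $\{p_r,p_s\}=2p_{r+s}=0$ for odd $r,s$. Taking $r=1$ shows that $p_m$ is closed.

Let $m=2l+1$. Then $\sum_a\del^R_ap_m$ is a symmetric polynomial in the $u_i$ of degree $l\ge1$, so it vanishes. Moreover $\sum_a\del^L_a$ is a graded derivation, which sends $p_m$ to $(N-1)p_{m-1}=0$. By (\ref{pair}), these two facts say that $\phi_m(\theta x)=\phi_m(x\theta)=0$.

Let $\nabla=\sum_{j\ne1}\del^R_{(1j)}$ and $u=u_1$. By (\ref{pair}) and symmetry, $\phi_m(p_m)=N\nabla^mp_m$. Using $\sum_{j\ne1}\theta_j^r=p_r-\theta_1^r$ for $r\ge1$ in the formulae above, we find
\begin{align*}
\nabla p_{2r+1}&=2(N-1-r)u^r,\\
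\nabla u^j&=N\theta_1^{2j-1}-\sum_{r=0}^{j-1}u^{j-1-r}p_{2r+1},\\
\nabla\theta_1^{2j-1}&=(N-1)u^{j-1}-\sum_{r=0}^{j-2}\theta_1^{2j-3-2r}p_{2r+1}.
\end{align*}
Apply $\nabla$ to the middle line, using $\nabla(yp_{2r+1})=y\nabla p_{2r+1}-(\nabla y)p_{2r+1}$. The terms linear in the $p$'s cancel, and the quadratic ones vanish by anticommutativity. This leaves
\[ \nabla^2u^j=\Big(N(N-1)-2\sum_{r=0}^{j-1}(N-1-r)\Big)u^{j-1}=(N-j)(N-1-j)u^{j-1}. \]
Hence $\phi_m(p_m)=2N(N-1-l)\prod_{j=1}^l(N-j)(N-1-j)$, which is nonzero for $l\le N-2$.
\end{proof}

\subsection{Degree five on $S_5$}

The classes just found will suffice for $N\le4$. For $N=5$ we need one further Betti number, which we obtain from the analogue of the fibration $S_4\to S_5\to S_5/S_4$.

Let $K\subset\Lambda$ be generated by $x_i=e_{i5}$ for $i\le4$, and put $t=\theta_5=\sum_ix_i$. As in \cite{FP,KM}, for $i,j\le4$ we use the operators
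\[ T_{ij}y=e_{ij}y-(-1)^{|y|}(\Ad_{(ij)}y)e_{ij}. \]
They obey $T_{ij}(yz)=(T_{ij}y)z+(-1)^{|y|}(\Ad_{(ij)}y)T_{ij}z$, with $T_{ij}x_i=-x_ix_j$ and $T_{ij}x_l=0$ for $l\ne i,j$. So they preserve $K$.

We abbreviate a word in the $x_i$ by its string of indices. Applying $T_{12},T_{13},T_{14}$ in turn to $11=0$ and relabelling gives the cyclic relations of \cite{KM},
\begin{equation}\label{cyc}
121=212,\quad 1231+2312+3123=0,\quad 12341-23412+34123-41234=0.
\end{equation}
Applying $T_{13}$ to the last of these gives a counterpart of the sextic relation in \cite{BLM},
\begin{align*}
&132341+323141+321413+231412+214132\\
&\qquad+314123+141323+143231+413234+432314=0.
\end{align*}
Write $[w]=\sum_{\sigma\in S_4}\Ad_\sigma w$, which is unchanged by relabelling the word $w$. The sextic relation then implies
\begin{equation}\label{sext} [121343]+2[123241]+2[123431]=0. \end{equation}

On the invariants $K^{S_4}$ we have $\extd=[t,\ \}+\sum_{i<j}T_{ij}$. So these form a subcomplex, and for a word $w=w_1\cdots w_m$,
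\begin{equation}\label{dword}
\extd[w]=[tw]-(-1)^m[wt]+\sum_{p=1}^m\sum_{j\ne w_p}(-1)^p\big[\Ad_{(w_pj)}(w_1\cdots w_{p-1})\,w_p\,j\,w_{p+1}\cdots w_m\big].
\end{equation}
By (\ref{cyc}), in degrees 1 to 4 the invariants are spanned by
\[ [1];\qquad[12];\qquad[121],\ [123];\qquad[1213],\ [1232],\ [1234], \]
and in degree 5 by
\begin{gather*}
Y_1=[12131],\quad Y_2=[12321],\quad Y_3=[12134],\\
Y_4=[12324],\quad Y_5=[12343],\quad Y_6=[12341].
\end{gather*}
Indeed, every other pattern either contains $ii$ or $ijij$, and so vanishes, or is covered by
\[ [1231]=[12314]=[12342]=0,\qquad[12132]=[12313]=-[12312]=Y_1. \]
We put $Y=Y_3+Y_4+Y_5+Y_6$, so that $t^5=2Y_1+Y_2+Y$.

\begin{lemma}\label{base} $H^q(K^{S_4})=0$ for $1\le q\le4$, and $H^5(K^{S_4})$ is 1-dimensional.
\end{lemma}
\begin{proof}
From (\ref{dword}) we find
\begin{equation}\label{low}
\begin{gathered}
\extd[1]=3[12],\qquad \extd[121]=2[1213]+2[1232],\\
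\extd[123]=[1234],\qquad \extd[1213]=Y_2+Y_4.
\end{gathered}
\end{equation}
We do not assume the $Y_i$ independent until step (d).

(a) {\em $Y$ is closed.} The first equation in (\ref{low}) says $\extd t=t^2$. Hence $\extd t^5=t^6$ and $\extd Y=t^6-\extd(2Y_1+Y_2)$. The algebra $K$ is graded by the set of letters in a word, because the braiding preserves the subgroup that they generate. As $\extd Y$ involves only four-letter words, we may keep just these. The terms $[tw]$ in (\ref{dword}) cancel against $t(2Y_1+Y_2)$, leaving
\[ \extd Y=tY-2\big([121314]-[123143]\big)-\big([123214]-[123431]-[123241]+[123421]\big). \]
Here
\begin{align*}
tY_3&=[123214]+[123241],&tY_4&=[121314]+[123134]+[123431],\\
tY_5&=[121343]+[123141]+[123414],&tY_6&=[121342]+[123142]+[123412].
\end{align*}
The first relation in (\ref{cyc}) gives $[123134]=[121314]$ and $[123414]=[123141]$. The second, multiplied by $4$ on both sides, gives $[123421]=0$. Multiplied instead by $41$ on the right, it gives $[123141]+[123142]+[123143]=0$. The third, multiplied by $2$ on the left, gives $[121342]+[123412]=[123142]$. Substituting these reduces $\extd Y$ to the left side of (\ref{sext}).

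(b) {\em If $z=\sum_i\lambda_iY_i$ is closed then $\lambda_1=0$.} Let $\phi$ be restriction to the copy of $S_4$ fixing the letter 4, followed by the functional $\phi_5$ of that copy. Then $\phi$ kills exact forms and $Y_3,\dots,Y_6$, hence also $Y_2$ by (\ref{low}). By Proposition~\ref{power},
\[ 2\phi(Y_1)=\phi(t^5)=\tfrac14\phi_5(p_5)\ne0. \]
But $z$ is cohomologous in $\Lambda$ to $\Ad_{(45)}z$, which restricts to zero. So $\phi(z)=0$ and $\lambda_1=0$.

(c) {\em If $z=\sum_i\lambda_iY_i$ is closed then its coefficients are those of a combination of $Y$ and $Y_2+Y_4$.} Let $\bar\nabla_i=\sum_{j\ne i}\del^L_{(ij)}$. The operator $\bar\nabla_5$ preserves $K^{S_4}$, so $M=\{\extd,\bar\nabla_5\}$ sends closed elements of $K^{S_4}$ to closed elements. The identities in the proof of Proposition~\ref{lap} give
\[ M=\sum_{i\le4}x_i(\bar\nabla_5-\bar\nabla_i). \]
For a word $w$, let $v_0=5$ and let $v_p$ be the image of 5 under $(w_15)\cdots(w_p5)$. By (\ref{leib}), the $p$-th letter of $w$ is deleted by $\del^L_{(v_{p-1}v_p)}$, with sign $(-1)^{p-1}$. With the convention $x_5=-t$, this means
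\[ Mw=\sum_p(-1)^p(x_{v_{p-1}}+x_{v_p})\,w_1\cdots\widehat{w_p}\cdots w_m. \]
For $Y_3,Y_4,Y_5$ the sequences $v$ are $512534$, $512314$, $512342$, and we obtain
\[ MY_3=2Y_6-2Y_2-Y_4,\quad MY_4=Y_2-Y_5,\quad MY_5=2Y_1+Y_5-2Y_3-2Y_6. \]

Working modulo the closed elements $Y$ and $Y_2+Y_4$, and using (b), we may suppose that $z=\lambda_3Y_3+\lambda_4Y_4+\lambda_5Y_5$. Applying (b) to $Mz$ gives $\lambda_5=0$. Then
\[ Mz\equiv-2\lambda_3Y_3-(\lambda_3+\lambda_4)Y_4-(2\lambda_3+\lambda_4)Y_5 \]
is a closed combination of the same kind, so $\lambda_4=-2\lambda_3$. This last conclusion applies in turn to $Mz\equiv-2\lambda_3Y_3+\lambda_3Y_4$ and gives $\lambda_3=4\lambda_3$. Hence $\lambda_3=\lambda_4=0$.

(d) {\em The $Y_i$ are independent.} By (c), any relation has the form $\lambda Y+\lambda'(Y_2+Y_4)=0$. The $G$-degrees occurring in $Y_2$ are 2-cycles, those in $Y_6$ are 4-cycles, and those in $Y_3,Y_4,Y_5$ have cycle type $(3,2)$. So $\lambda Y_6=0$ and $\lambda'Y_2=0$ are also relations. They have the stated form only if $\lambda=\lambda'=0$.

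It follows that $t^2\ne0$ and $Y_2+Y_4\ne0$. Also $[1234]$ and $[1213]+[1232]$ are independent, since left multiplication by $t$ sends them to $Y_3+Y_6$ and $2Y_1+Y_2+Y_4+Y_5$. Now (\ref{low}) shows that the cohomology vanishes in degrees 1 to 4 and that the exact elements of degree 5 are the multiples of $Y_2+Y_4$. By (a) and (c), $H^5$ is spanned by the nonzero class of $Y$.
\end{proof}

\begin{lemma}\label{serre} Restriction gives isomorphisms $H^q(S_5)\cong H^q(S_4)$ for $q\le3$, and there is an exact sequence
\[ H^4(S_5)\to H^4(S_4)\to\C\to H^5(S_5)\to H^5(S_4) \]
in which the outer maps are restriction.
\end{lemma}
\begin{proof}
Let $\Lambda'\subset\Lambda$ be the algebra of left-invariant forms on $S_4$. Multiplication $K\tens\Lambda'\to\Lambda$ is bijective, cf.\ \cite{FP,MS}. It is onto because the $T_{ij}$ preserve $K$. It is injective because $\del^R_a(y\omega)=y\,\del^R_a\omega$ for $y\in K$, $\omega\in\Lambda'$ and $a\in S_4$.

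Filter $\Lambda$ by the ideals $F^p=K^{\ge p}\Lambda'$, which are stable under $\extd$. For $y\in K^p$ we have $e_{ij}y\equiv(-1)^p(\Ad_{(ij)}y)e_{ij}$ modulo $F^{p+1}$. So the associated graded complex is, up to sign, $K^p\tens\Lambda'$ with the differential in (\ref{coeff}). Hence $E_1=K^{S_4}\tens H(S_4)$.

If $\omega$ is closed in $\Lambda'$, then its differential in $\Lambda$ is $[t,\omega\}$. This lies in $F^2$, because $\{t,e_{ij}\}\in K^2$. Therefore the differential on $E_1$ is $\extd\tens\id$, and $E_2=H(K^{S_4})\tens H(S_4)$. By Lemma~\ref{base}, the columns $p=1,\dots,4$ vanish and $E_2^{5,0}=\C$. The claims are now the usual edge sequence.
\end{proof}

\subsection{Cohomology and failure of the Hodge theorem}

\begin{theorem}\label{coh} For the 2-cycle calculus, $H(S_N)$ is the exterior algebra on primitive generators of degrees
\[ (1),\qquad(1,3),\qquad(1,3,3,5),\qquad(1,3,3,5,5,7,7,9) \]
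for $N=2,3,4,5$ respectively. The Hodge theorem holds for $N=2,3$. It fails for $N=4,5$, where there are nonzero harmonic forms with $\sharp^2=-\mu$.
\end{theorem}
\begin{proof}
By Theorem~\ref{hodge}, the degrees of the generators are odd and add up to $1,4,12,40$. Since $\CH^1=\C\theta$, the only generator of degree 1 is $\theta$. This settles $N=2,3$. It also shows that there are no decomposable classes in degrees 3 and 5, and that those in degrees 4 and 7 are multiples of $\theta$. By Proposition~\ref{power}, there is therefore a generator in each degree $1,3,\dots,2N-3$.

For $N=4$ these account for $1+3+5=9$, so the remaining generator has degree 3.

For $N=5$, Lemma~\ref{serre} gives $\dim H^3(S_5)=2$. Restriction is onto in degree 4, since $H^4(S_4)=\theta H^3(S_4)$. It is onto in degree 5, since $H^5(S_4)$ is spanned by $p_5$. So $\dim H^5(S_5)=2$. Including one generator of degree 7, we have accounted for $1+3+3+5+5+7=24$. The remaining degrees are odd, at least 7, and add up to 16. They must be 7 and 9.

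We turn to the Hodge theorem. For $N=2,3$ we have $\CH^2=0$, as it is spanned by $\theta^2$, and $\sharp^2=\mu$ in all other degrees. So Theorem~\ref{hodge} applies.

For $N=4,5$ we have $\dim H^4(S_N)=2$, and it suffices to show that $\dim\CH^4\ge3$. Put
\[ \omega_{ij}=\sum_{l\ne i,j}e_{il}e_{jl}e_{il}\in\Lambda_{(ij)},\qquad \xi_r=\sum_{a,b\in\CC:\ ab\text{ has order }r}\omega_ae_b,\quad r=1,2,3. \]
The $\xi_r$ are invariant and involve different $G$-degrees, so we need only check that each is nonzero. First, $\xi_1$ restricts on $S_3$ to three times the volume form $e_{13}e_{23}e_{13}e_{12}$. For the other two we restrict to $S_4$. The component of $\xi_2$ of degree $(12)(34)$ is $\omega_{12}e_{34}+\omega_{34}e_{12}$, which $\del^R_{(34)}$ sends to $\omega_{12}\ne0$. The component of $\xi_3$ of degree $(123)$ is
\[ e_{14}e_{24}e_{14}e_{23}+e_{24}e_{34}e_{24}e_{13}+e_{14}e_{34}e_{14}e_{12}, \]
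because the 4-forms on $S_3$ have trivial $G$-degree. It is sent by $\del^R_{(23)}$ to $e_{14}e_{24}e_{14}\ne0$. Hence $\extd\ne0$ on $\CH$, and $\CH_-\ne0$ by Theorem~\ref{hodge}.
\end{proof}

The factors $SU(r)$ in the table of Section~1 are indexed by the dimensions $r$ of the nontrivial irreducible summands of $\Lambda^1$. These are $2$ for $S_3$, then $2,3$ for $S_4$ and $4,5$ for $S_5$. Our proof does not explain this coincidence.

\end{document}
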